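\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\W}{{\cal W}}
\newcommand{\K}{{\cal K}}
\newcommand{\HH}{{\cal H}^s_\infty}
\newcommand{\bt}{{\bf t}}
\newcommand{\bb}{{\bf b}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title{Shrinking targets for non-conformal expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a $C^2$ expanding map of a closed manifold of any dimension, and let $\{E_n\}$ be any sequence of open sets. We compute the Hausdorff dimension of the set of points $x$ with $T^n(x)\in E_n$ infinitely often, when $T$ is dominated or bunched and satisfies an explicit generic condition along one homoclinic orbit. For balls with radii $r_n$ and arbitrary centres, the dimension is the root of $P(s)=s\liminf\frac1n\log\frac1{r_n}$, where $P$ is the singular value pressure. This formula can fail for linear maps. The proof rests on a projection theorem which gives the optimal bound for an arbitrary measure, although the random directions involved may form a set of arbitrarily small dimension.
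\end{abstract}

\section{Introduction}

The pre-images of a small ball under an iterate of an expanding map resemble a large family of thin ellipsoids. Mixing describes how they are spread over the space, but not whether neighbouring ellipsoids line up. For a non-conformal map the size of the recurrence sets depends on precisely this. We give a condition which excludes such alignments, and we use it to find the dimension of these sets for every target.

\medskip

In what follows $M$ is a closed connected Riemannian manifold of dimension $d\ge2$, and $T:M\to M$ is a $C^2$ map with $\|(D_xT^n)^{-1}\|\le C2^{-c_0n}$ for some $c_0>0$. Logarithms are taken in base $2$. For a sequence of sets $E_n\subset M$ we put
$$
\W(\{E_n\})=\{x\in M:\ T^n(x)\in E_n\ \hbox{for infinitely many } n\}.
$$
When $E_n=B(x_0,r_n)$ we write $\W(x_0,\{r_n\})$. Hill and Velani \cite{HV} posed the problem of finding the Hausdorff dimension of this set and studied it for expanding rational maps; see \cite{Ur} for conformal iterated function systems. For general expanding maps there is the following estimate \cite{FMP}, which we state in our setting.

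\medskip

\noindent{\bf Theorem A (J.L. Fern\'andez, M.V. Meli\'an, D. Pestana).} {\it Suppose that the grid formed by the Markov partitions of $T$ is regular and that $\{r_n\}$ is non increasing. Then, for almost every $x_0$,
$$
\dim\W(x_0,\{r_n\})\ge \frac{d\,h}{h+\overline\delta\,\overline\ell}\,,\qquad \overline\ell=\limsup_{n\to\infty}\frac1n\log\frac1{r_n}\,.
$$
Here $h$ is the entropy of the absolutely continuous invariant measure, and $\overline\delta$ is the upper local dimension of the volume at $x_0$ along the grid.}

\medskip

Regularity means that small blocks meeting a ball have total volume comparable to that of the ball. As shown in \cite{FMP}, it already fails for simple grids of eccentric rectangles. The exact answer is known for integer matrices. After work in \cite{HV2,LLVZ}, it was obtained in \cite{HPWZ}.

\medskip

\noindent{\bf Theorem B (Z.-N. Hu, T. Persson, W. Wu, Y. Zhang).} {\it Let $T$ be the endomorphism of $\T^d$ given by an integer matrix with eigenvalues of moduli $2^{l_i}$, where $0<l_1\le\dots\le l_d$. Then, for $\ell>0$,
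$$
\dim\W(x_0,\{2^{-n\ell}\})=\min_{k}\frac{kl_k+\sum_{i>k}l_i-\sum_i(l_i-l_k-\ell)_+}{\ell+l_k}\,.
$$}

To interpret this formula, let $\alpha_1(Q)\ge\dots\ge\alpha_d(Q)$ be the singular values of a matrix $Q$. For $0\le s\le d$ put
$$
s_i=\min\{1,(s-i+1)_+\},\qquad \varphi^s(Q)=\prod_i\alpha_i(Q)^{s_i}.
$$
The {\it singular value pressure} \cite{Fa} is
$$
P(s)=\lim_{n\to\infty}\frac1n\log\Sigma_n(s),\qquad \Sigma_n(s)=\max_{x\in M}\sum_{T^n(y)=x}\varphi^s\big((D_yT^n)^{-1}\big).
$$
It is continuous and strictly decreasing, and $P(d)=0$. Covering each ellipsoid separately bounds the dimension by the root of $P(s)=s\ell$. For a matrix, this root is the expression in Theorem B with the last sum deleted. That sum is the loss caused by alignment.

Other non-conformal results concern carpets \cite{BR} and self-affine sets with random translations \cite{KR}; see the survey \cite{HHL}. The problem without a target is to decide whether the dimension of a repeller is the zero of its pressure. It has been treated for affine systems in \cite{BHR,Ra,LPZ}, and for nonlinear surface repellers in \cite{LPTX}. Information on the dimension of invariant measures does not by itself exclude alignment: the maps in Theorem B preserve the volume.

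\medskip

\noindent{\bf Twisted maps.}

\medskip

We say that $T$ is {\it dominated} if, for each $k<d$, the ratio $\alpha_{k+1}/\alpha_k$ of $(D_xT^n)^{-1}$ tends to zero exponentially fast, uniformly in $x$. We say that $T$ is {\it bunched} if $\|D_xT\|\,\|(D_xT)^{-1}\|^2<1$ for all $x$.

Let $o$ be a fixed point of an iterate $T_0$ of $T$, and let $g$ be the local inverse of $T_0$ that fixes $o$. We call $o$ {\it pinching} if $\Lambda=Dg(o)$ has real eigenvalues with $|\lambda_1|>\dots>|\lambda_d|$, and the products $\lambda_J=\prod_{i\in J}\lambda_i$ over sets $J$ of a given cardinality have distinct absolute values. We use coordinates centred at $o$ in which $\Lambda$ is diagonal. We write $[k]=\{1,\dots,k\}$, and $Q_{J,J'}$ for the minor of $Q$ with rows $J$ and columns $J'$.

An inverse branch $\gamma$ of a power of $T_0$, with $\gamma(o)$ close to $o$, defines a homoclinic orbit. If $J$ has $k$ elements, the limit
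$$
\beta_J=\lim_{n\to\infty}\lambda_{[k]}^{-n}\,\big(D(g^n\circ\gamma)(o)\big)_{[k],J}
$$
exists. These numbers are the Pl\"ucker coordinates of the strong unstable space of codimension $k$ that this orbit defines at $o$. If $T$ is bunched, then $B=\lim_n\Lambda^{-n}D(g^n\circ\gamma)(o)$ exists too, and $\beta_J=B_{[k],J}$.

\begin{definition}
The map $T$ is twisted if, for some pinching point $o$ and some branch $\gamma$, one of the following holds:
\begin{itemize}
\item[\rm(i)] $T$ is dominated and no $\beta_J$ vanishes.
\item[\rm(ii)] $T$ is bunched and no minor of $B$ vanishes.
\end{itemize}
\end{definition}

Condition (ii) is essentially the typicality condition of Bonatti and Viana \cite{BV}. Both conditions are open, and we discuss their density in Section \ref{apps}. Let $\HH(E)$ be the infimum of $\sum r_i^s$ over the covers of $E$ by balls of radii $r_i$. Our main result is the following.

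\begin{theorem}\label{main}
Let $T$ be twisted and let $\{E_n\}$ be any sequence of open sets. Put
$$
\Psi(s)=P(s)+\limsup_{n\to\infty}\frac1n\log\HH(E_n).
$$
Then, for every non-empty open set $O\subset M$,
$$
\dim\big(\W(\{E_n\})\cap O\big)=\sup\{s\in(0,d]:\ \Psi(s)>0\},
$$
with the convention $\sup\emptyset=0$.
\end{theorem}

\begin{corollary}\label{balls}
Let $T$ be twisted, let $x_n\in M$ and $0<r_n\le1$ be arbitrary, and suppose that $\ell=\liminf\frac1n\log\frac1{r_n}$ is finite. Then the dimension of $\W(\{B(x_n,r_n)\})$ is the root of $P(s)=s\ell$.
\end{corollary}

There are no exceptional targets or rates, and the radii need not be monotone. Domination or bunching is needed only to construct a subsystem in Proposition \ref{sub}; we have not removed this assumption.

\medskip

\noindent{\bf Projections.}

\medskip

Each backward orbit determines a flag of strong unstable foliations. Our main tool, Theorem \ref{boxes}, concerns a random backward orbit and an {\it arbitrary} measure of dimension $s$. It says that a typical box adapted to the flag, with sides $\delta_1\le\dots\le\delta_d$, has measure essentially at most $\prod\delta_i^{s_i}$. This is the bound that Marstrand's method gives for a flag chosen with the rotation invariant measure.

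A general set of directions of small dimension gives only a weaker bound \cite{Bo,RW}, and the multislicing theorem of B\'enard and He \cite{BH} likewise gives a small gain for boxes. Optimal projection theorems are known when the directions fill a non-degenerate curve \cite{GGW}, or when the projected set is Ahlfors regular \cite{Or}. Here the only regularity used is that the random flag can be perturbed at every scale.

The proof magnifies the measure inside boxes, in the spirit of \cite{HS}. The chain rule for entropy forces most magnifications to be product measures; for self-affine measures a product structure of this kind appears in \cite{FFS,Ke}. A small change of the flag shears the box, and the sheared measure must also be a product. Then one factor has an atom or the other is invariant, up to a scalar, under a line of translations. This step is akin to the Darmois--Skitovich theorem and to the high entropy method of Einsiedler and Katok \cite{EK}. A minimum principle turns this local alternative into the global estimate.

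\medskip

\noindent{\bf Applications.}

\medskip

The criterion can be checked by hand. Consider the maps of $\T^2$
$$
T_\ep(x,y)=(2x+\ep\sin2\pi y,\ 5y).
$$

\begin{theorem}\label{example}
Let $0<\ell<\log(5/4)$. For every $\ep\ne0$ and every $x_0\in\T^2$, the set $\W(x_0,\{2^{-n\ell}\})$ of $T_\ep$ has dimension $2\log5/(\ell+\log5)$. For $\ep=0$ it has the strictly smaller dimension $(2+\ell)/(1+\ell)$.
\end{theorem}

Section \ref{systems} constructs iterated function systems inside a twisted map, and charts adapted to them. Section \ref{measure} contains the projection theorem. We prove Theorem \ref{main} in Section \ref{dimension}, and we collect the applications in Section \ref{apps}.

\medskip

\noindent{\it Conventions.} The letters $C,c$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $a_+=\max\{a,0\}$ and $\one=(1,\dots,1)$. Inequalities between vectors are coordinatewise.

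\section{Expanding maps and aligned systems}\label{systems}

\subsection{Some properties of aligned systems}

Let $U$ be the closed unit ball of $\R^d$. Let $\Pi_k$ be the orthogonal projection of $\wedge^k\R^d$ onto the line of $e_{[k]}=e_1\wedge\dots\wedge e_k$. Fix a small $\eta>0$ depending only on $d$. An invertible matrix $Q$ is {\it aligned} if, for each $k<d$, the matrix $\wedge^kQ$ is a scalar multiple of $\Pi_k+R$ with $\|R\|\le\eta$.

\begin{definition}
An aligned system is a finite family of $C^2$ embeddings $g_a:U\to B(0,\eta)$ with disjoint images, whose derivatives are aligned and have norm at most $1/2$.
\end{definition}

For a word $u=a_1\dots a_n$ put $|u|=n$, $g_u=g_{a_1}\circ\dots\circ g_{a_n}$ and $\kappa_i(u)=-\log\alpha_i(Dg_u(0))$. A {\it past} is a word $\om$ which is infinite to the left. We denote by $\om|_n$ its last $n$ letters, and by $\om u$ the concatenation.

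An aligned matrix and its transpose contract a fixed projective neighbourhood of $e_{[k]}$ by a factor $O(\eta)$, and the maps $g_a$ contract the base. This has the following standard consequences. The $C^1$ convergence in (P2) is an instance of the fibre contraction theorem \cite{HPS}.

\begin{itemize}
\item[(P1)] We have $\alpha_i(Dg_u(y))\asymp2^{-\kappa_i(u)}$ on $U$, and
$$
\kappa_i(uv)=\kappa_i(u)+\kappa_i(v)+O(1),\qquad \kappa_{i+1}(u)-\kappa_i(u)\ge|u|-O(1).
$$
\item[(P2)] Normalize $g_{\om|_n}^*(dy_1\wedge\dots\wedge dy_k)$ so that its coefficient of $dy_1\wedge\dots\wedge dy_k$ is $1$. These forms converge in $C^1$, uniformly in $\om$, to a form $\theta_k^\om$. Moreover $g_u^*\theta_k^\om=\psi\,\theta_k^{\om u}$, where $|\psi|\asymp2^{-\kappa_1(u)-\dots-\kappa_k(u)}$ and $\log|\psi|$ is Lipschitz uniformly in $\om,u$.
\item[(P3)] The kernels $F_k^\om$ of the forms $\theta_k^\om$ are nested, integrable, and $O(\eta)$-close to ${\rm span}(e_{k+1},\dots,e_d)$. The norm of $Dg_u$ on $F_k^{\om u}$ is $O(2^{-\kappa_{k+1}(u)})$.
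\item[(P4)] Suppose that $|u|\to\infty$ and $g_u(0)\to x$. Then the images under $Dg_u(y)$ of the $k$-planes making a definite angle with $F_k^{\om u}(y)$ converge uniformly to a plane $V_k(x)$. This plane depends only on $x$ and is transverse to every $F_k^\om(x)$.
\end{itemize}

Let $Z_k^\om(y)$ be the $k$-th coordinate of the point where the leaf of $F_k^\om$ through $y$ crosses $\R^k\times\{0\}$. By (P2) and (P3), $Z^\om=(Z_1^\om,\dots,Z_d^\om)$ is a $C^1$ diffeomorphism from a neighbourhood of $\overline{B(0,\eta)}$ onto a fixed cube. It is $O(\eta)$-close to the identity in the uniform norm, and it depends continuously on $\om$ in the $C^1$ topology. The leaves of $F_k^\om$ are the level sets of $(Z_1^\om,\dots,Z_k^\om)$.

\begin{lemma}\label{triangular}
The derivative of $\Gamma=Z^\om\circ g_u\circ(Z^{\om u})^{-1}$ factors as ${\sf L}{\sf D}$. Here ${\sf L}$ is lower triangular, unipotent and uniformly bounded, and ${\sf D}$ is diagonal with $|{\sf D}_i|\asymp2^{-\kappa_i(u)}$. The functions $\log|{\sf D}_i|$ are equicontinuous in $\om,u$. Also, for $y,y'\in B(0,\eta)$,
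\begin{equation}\label{pull}
|Z_i^{\om u}(y)-Z_i^{\om u}(y')|\le C2^{\kappa_i(u)}|g_u(y)-g_u(y')|.
\end{equation}
\end{lemma}

\begin{proof}
The map $g_u$ sends $F_k^{\om u}$ to $F_k^\om$, so $D\Gamma$ is lower triangular. Its leading $k\times k$ minor is the function $\psi$ of (P2), up to equicontinuous factors bounded away from $0$ and $\infty$. This gives the assertions on ${\sf D}$. By (P3) the $k$-th column of $D\Gamma$ is $O(2^{-\kappa_k(u)})$, so ${\sf L}$ is bounded. Finally,
$$
|\Gamma_i(z)-\Gamma_i(z')|\ge c2^{-\kappa_i(u)}|z_i-z_i'|-C\sum_{k<i}2^{-\kappa_k(u)}|z_k-z'_k|,
$$
and (\ref{pull}) follows by induction on $i$.
\end{proof}

\begin{definition}\label{twistedsystem}
An aligned system is twisted if there are words $w^1,\dots,w^{j_0}$ with the following property. Whenever each past $\om^j$ ends in $w^j$, the forms $\theta_k^{\om^j}(x)$, $1\le j\le j_0$, span $(\wedge^k\R^d)^*$ for all $k$ and all $x\in U$.
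\end{definition}

Given a positive probability vector $\pi=(\pi_a)$, let $\Prob$ be the product measure on pasts, let $\pi_u$ be the probability of a word, and let $h_\pi=-\sum\pi_a\log\pi_a$. By (P1) and the subadditive ergodic theorem, $\kappa_i(\om|_n)/n$ converges almost surely to a constant $\chi_i$, and $0<\chi_1<\dots<\chi_d$. We put $\chi_\pi(s)=\sum s_i\chi_i$.

\subsection{Subsystems of a twisted map}

The next argument follows the method of Abels, Margulis and Soifer \cite{AMS}; compare \cite{Pa}.

\begin{proposition}\label{sub}
Let $T$ be twisted. There are a chart centred at $o$ and a constant $c>0$ such that, for arbitrarily large $m$, some inverse branches of $T^m$ form a twisted aligned system with
$$
\sum_a\min_U\varphi^s(Dg_a)\ge c\,2^{mP(s)}\qquad\hbox{for all } 0\le s\le d.
$$
\end{proposition}

\begin{proof}
We may assume that $T_0=T$. Let $U$ be a small coordinate ball about $o=0$, to be rescaled to radius one. After composing $\gamma$ with a power of $g$ we have $\gamma(U)\subset U$.

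In both cases, the singular values of the derivative of an inverse branch change by at most a constant factor along a path of bounded length \cite{Fa,BG}. The sequence $\Sigma_n(s)$ is submultiplicative. So the sum of $\varphi^s(Dw(0))$ over the inverse branches $w$ of $T^n$ is at least $c2^{nP(s)}$. Some iterate of $T$ maps $\frac12U$ onto $M$. Hence every long branch sends $U$ into $U$ after composition with a branch of fixed length.

Given $c_1>0$, call a branch $w:U\to U$ {\it good} if
$$
|Dw(y)_{[k],[k]}|\ge c_1\|\wedge^kDw(y)\|\qquad\hbox{for all $k$ and all $y\in U$}.
$$
We claim that $U$ and $c_1$ can be chosen with two properties.
\begin{itemize}
\item[(a)] Every branch $w:U\to U$ becomes good after composition, on both sides, with branches of bounded length. Some $\gamma\circ g^j$ is good.
\item[(b)] If $w$ is good and $L,L'\ge L_0$, then $g^L\circ w\circ g^{L'}$ has aligned derivative and image in $B(0,\eta)$. Here $L_0$ does not depend on $w$.
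\end{itemize}

Suppose first that $T$ is dominated. By \cite{BG} there is a continuous invariant field of weak unstable $k$-planes. The restriction of $Dw$ to it has determinant comparable to $\|\wedge^kDw\|$, and at $o$ it equals ${\rm span}(e_1,\dots,e_k)$. So, for small $U$, every $w:U\to U$ is good, with $c_1$ independent of $U$. Also $\lambda_{[k]}^{-L}\wedge^kDg^L$ is as close to $\Pi_k$ as we wish when $U$ is small and $L$ is large. This gives (b).

Suppose now that $T$ is bunched. Then $\lim\Lambda^{-n}g^n$ is a $C^2$ change of coordinates, tangent to the identity, which makes $g$ linear. In these coordinates $B=D\gamma(0)$, and (b) holds for any $c_1$. Bunching also gives the distortion estimate \cite{Fa}
$$
Dw(y)=Dw(0)(\Id+O(|y|)),
$$
uniformly in $w$. Put $\tilde w=g^j\circ w\circ g^j$ and $Q=D\tilde w(0)$. Since $\|\Lambda\|^2\|\Lambda^{-1}\|<1$, we have $D\tilde w=Q(\Id+o(1))$ and $\tilde w=o(1)$ on $U$ as $j\to\infty$, uniformly in $w$.

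A non-trivial sum $\sum_Jc_J|\lambda_J|^l$ over the sets $J$ with $k$ elements has fewer than $2^d$ real zeros $l$. Let non-zero operators $Q_k$ on $\wedge^k\R^d$ be given. Since no minor of $B$ vanishes, we can choose an even $l'\le d2^{d+1}$ such that $Q_k\wedge^k(\Lambda^{l'}B)e_{[k]}\ne0$ for all $k$. We can then choose an even $l\le d2^{d+1}$ such that the images of these vectors under $\wedge^k(B\Lambda^l)$ all have non-zero $e_{[k]}$-coordinate. By compactness of the unit spheres, for every $Q$ there are such $l,l'$ with
$$
|(B\Lambda^lQ\Lambda^{l'}B)_{[k],[k]}|\ge c\|\wedge^kQ\|\qquad\hbox{for all } k,
$$
where $c$ does not depend on $Q$. Hence, for a fixed large $j$, the branch $\gamma\circ g^l\circ\tilde w\circ g^{l'}\circ\gamma\circ g^j$ is good for a suitable $c_1$. So is $\gamma\circ g^j$. This proves the claim.

Apply (a) and (b) to all inverse branches of $T^n$, choosing bounded $L,L'$ so that the resulting branches have a common length $m=n+O(1)$. The correspondence is boundedly many to one, and it changes singular values by bounded factors. Distinct inverse branches of $T^m$ have disjoint images. For large $n$ we thus obtain an aligned system which satisfies the stated inequality.

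Add the letters $g_{a_0}=g^m$ and $g_{a_1}=g^L\circ\gamma\circ g^{L'}$, also of length $m$. For the past $\dots a_0a_0a_1a_0^l$, the form $\theta_k(0)$ has coordinates proportional to $(\beta_J\lambda_J^{L'+ml})_J$. By the Vandermonde determinant, these forms span as $l$ runs from $0$ to $2^d$. They still span for nearby pasts and at nearby points, in particular at all points of $g_{a_0}^j(U)$ for large $j$. Pulling back by $g_{a_0}^j$ and using (P2), we see that the system is twisted.
\end{proof}

Let $\pi^s$ be the probability vector proportional to $\min_U\varphi^s(Dg_a)$. A product of $n$ aligned matrices satisfies $\|\wedge^k(Q_1\cdots Q_n)\|\ge2^{-n}\prod\|\wedge^kQ_i\|$. Together with $P(d)=0$ this gives
\begin{equation}\label{weights}
h_{\pi^s}-\chi_{\pi^s}(s)\ge mP(s)-C,\qquad \pi^d_u\le C^{|u|}\min_U|\det Dg_u|,
\end{equation}
where $C$ does not depend on $m$.

\section{Measure of boxes}\label{measure}

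In this section we fix a twisted aligned system and a positive probability vector. The index $N$ runs through a sequence of integers tending to infinity, and the $\nu_N$ are arbitrary probability measures on $B(0,\eta)$.

\begin{definition}
Let $0<s\le d$ and $A\ge0$. The sequence $\{\nu_N\}$ is $(s,A)$-Frostman if, for all $t\ge0$ and $\ep>0$,
$$
\nu_N\big\{y:\ \nu_N(B(y,2^{-tN}))>2^{-(st-A-\ep)N}\big\}\longrightarrow0.
$$
\end{definition}

Choose $(\om,y)$ with law $\Prob\times\nu_N$. For $\bb\in\R^d$, the {\it information} of the box of size $\bb$ about $y$ is the random variable
$$
I(\bb)=-\log\nu_N\big\{y':\ |Z_i^\om(y')-Z_i^\om(y)|\le2^{-b_i}\ \hbox{for all } i\big\}.
$$

\begin{theorem}\label{boxes}
Let $\{\nu_N\}$ be $(s,A)$-Frostman, and let $t_1\ge\dots\ge t_d\ge0$. Then, for every $\ep>0$, with probability tending to one,
$$
I(N\bt)\ge N\Big(\sum_is_it_i-A-\ep\Big).
$$
\end{theorem}

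The case $\bt=(t,\dots,t,0,\dots,0)$ says that the projection along $F_k^\om$ keeps the exponent $\min\{k,s\}$.

\subsection{The information function}

Let $\zeta$ be uniform in $[0,1]^d$ and independent of everything else. For an integer vector $\bb$, partition $\R^d$ into the cells $\zeta+\prod_i2^{-b_i}[k_i,k_i+1)$, with $k_i$ integers. Pull this partition back by $Z^\om$, and let $\hat I(\bb)$ be minus the logarithm of the $\nu_N$-measure of the cell of $y$.

\begin{lemma}\label{info}
Fix $\om$ and $\zeta$, and let $\bb\le\bb'$ be integer vectors.
\begin{itemize}
\item[\rm(i)] We have $I(\bb)\le\hat I(\bb)$ and $\int2^{\hat I(\bb')-I(\bb)}\,d\nu_N\le C\,2^{\sum(b'_i-b_i)}$.
\item[\rm(ii)] Let $b_p=b'_p$, let $L\ge1$ be an integer, and let $z>0$. Outside a set of measure $C2^{-z/3}$,
$$
I(\bb'+Le_p)-I(\bb')\le I(\bb+Le_p)-I(\bb)+z.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The cell of $y$ lies in its box. The integral in (i) is at most the sum, over the cells of level $\bb'$, of the measure of the union of the $\bb$-boxes centred in the cell. Each point is counted at most $C2^{\sum(b'_i-b_i)}$ times.

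For (ii), consider the next $L$ binary digits of the $p$-th coordinate. Divide their conditional probability given the cell of level $\bb$ by their conditional probability given the cell of level $\bb'$. The quotient has integral at most $1$. Markov's inequality gives (ii) for $\hat I$, and (i) allows us to pass to $I$.
\end{proof}

The function $I$ is non decreasing and $I(0)=0$. By Lemma \ref{info}(i), every subsequence has a further subsequence along which the variables $I(N\bt)/N$, for rational $\bt\ge0$, converge jointly in law. Almost surely the limit extends to a function $f$ on $[0,\infty)^d$ with
\begin{equation}\label{lip}
0\le f(\bt+\delta e_i)-f(\bt)\le\delta\qquad(\delta>0).
\end{equation}
We fix such a subsequence. The charts are uniformly bi-Lipschitz, so the hypothesis of Theorem \ref{boxes} gives $f(t\one)\ge st-A$ for all $t\ge0$. It is enough to prove that, almost surely,
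\begin{equation}\label{goal}
f(\bt)\ge\sum_is_it_i-A\qquad\hbox{whenever } t_1\ge\dots\ge t_d\ge0.
\end{equation}

\subsection{A local alternative}

Given $\bt$ and indices $p<q$, define a vector $\bb(\tau,n)$ by
$$
b_i(\tau,n)=\begin{cases}\tau-n(\chi_i-\chi_p)&\hbox{if } p\le i\le q,\\ t_i&\hbox{otherwise.}\end{cases}
$$
We call a rectangle $[\tau_0,t_p]\times[n_1,n_2]$, with $0<\tau_0<t_p$ and $0<n_1<n_2$, {\it admissible} if at all of its points
\begin{gather*}
b_1>\dots>b_d>0,\qquad b_i>t_i\quad(p<i\le q),\\
b_i-b_{i+1}<n(\chi_{i+1}-\chi_i)\quad(i<p\ \hbox{ or }\ q\le i<d).
\end{gather*}

\begin{proposition}\label{alternative}
Let $\bt>0$, $p<q$ and an admissible rectangle be given. Almost surely, at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $f(\bt)-f(\bt-(t_p-\tau_0)e_p)=t_p-\tau_0$.
\item[\rm(b)] $f(\bb(\tau_0,n_1))\le f(\bb(t_p,n_2))$.
\end{itemize}
\end{proposition}

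In words: if the $p$-th coordinate carries less than full information, then refining the coordinates $p+1,\dots,q$ yields none.

\begin{proof}
We pass to further subsequences when needed. Write the points of $\R^d$ as $(X,Y)$, where $Y$ collects the coordinates $p<i\le q$ and $X$ collects the others.

\smallskip

\noindent{\it Step 1: magnification.} Choose integers $\tau\in[\tau_0N,t_pN]$ and $n\in[n_1N,n_2N]$ uniformly and independently of the rest. Write $\om=\om^0u$ with $|u|=n$. Let $\bb=\bb_N(\tau,n)$ be the integer vector
$$
b_i=\lfloor\tau-\kappa_i(u)+\kappa_p(u)\rfloor\quad(p\le i\le q),\qquad b_i=\lfloor Nt_i\rfloor\quad\hbox{otherwise}.
$$
By the law of large numbers, $\bb/N-\bb(\tau/N,n/N)\to0$ in probability, uniformly in $\tau,n$.

Choose independent pasts $\om^1,\dots,\om^{j_0}$, where $\om^j$ has law $\Prob$ conditioned to end in the word $w^j$ of Definition \ref{twistedsystem}. For $0\le j\le j_0$ put
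$$
W^j(y')=\Big(2^{b_i}\big(Z_i^{\om^ju}(y')-Z_i^{\om^ju}(y)\big)\Big)_{i},\qquad \rho_N^j=2^{I(\bb)}\,W^j_*\nu_N .
$$
Thus $\rho^0_N([-1,1]^d)=1$. By Lemma \ref{info}(i), for each $K\ge1$ the variables $\rho_N^0([-2^K,2^K]^d)$ and $1/\rho_N^0([-2^{-K},2^{-K}]^d)$ have bounded means. So we may assume that $\rho_N^0$ converges in law, in the vague topology, to a random Radon measure $\rho$ whose support contains the origin.

\smallskip

\noindent{\it Step 2: changing the past.} We claim that the maps $W^j\circ(W^0)^{-1}$ converge in law, locally uniformly and jointly with $\rho_N^0$, to linear maps
\begin{equation}\label{shear}
S_j(X,Y)=(X+\langle v_j,Y\rangle e_p,\ S'_jY),
\end{equation}
where $S_j'$ is invertible and $v_1,\dots,v_{j_0}$ span $\R^{q-p}$. It follows that $\rho_N^j$ converges to $(S_j)_*\rho$.

By compactness it suffices to treat a sequence of outcomes which obey the law of large numbers, and along which the $\om^j$ and $g_u(0)$ converge. We keep the names $\om^j$ for the limits, and put $x=\lim g_u(0)$. Let ${\sf L}^j{\sf D}^j$ be the factorization of Lemma \ref{triangular} for $(\om^j,u)$, and put $\Xi^j=(DZ^{\om^j})^{-1}{\sf L}^j$. Then
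\begin{equation}\label{transition}
D\big(Z^{\om^ju}\circ(Z^{\om^0u})^{-1}\big)=({\sf D}^j)^{-1}(\Xi^j)^{-1}\,\Xi^0\,{\sf D}^0.
\end{equation}
By (P4), $\Xi^j$ converges uniformly to a constant matrix. For every $k$, the first $k$ columns of this matrix span $V_k(x)$ and the last $d-k$ span $F_k^{\om^j}(x)$.

The $(i,k)$ entry of the derivative of $W^j\circ(W^0)^{-1}$ is $2^{b_i-b_k}$ times that of (\ref{transition}). There are three cases.
\begin{itemize}
\item Let $i\ge k$. Then $b_i\le b_k$. The matrix (\ref{transition}) tends to $\Id$, because the two pasts share their last $n$ letters. So the entry tends to $1$ if $i=k$, and to $0$ otherwise.
\item Let $i<k$, not both in $[p,q]$. The entry is $O(2^{b_i+\kappa_i(u)-b_k-\kappa_k(u)})$, which tends to $0$ by admissibility.
\item Let $p\le i<k\le q$. Then $b_i+\kappa_i(u)=b_k+\kappa_k(u)+O(1)$, so the entry is bounded. It is asymptotically constant on compact sets, because the boxes shrink and the functions $\log|{\sf D}^j_i|$ are equicontinuous.
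\end{itemize}
Hence every limit has the form (\ref{shear}).

Let $\xi_1,\dots,\xi_d$ be the columns of $\lim\Xi^0$. The $p$-th row of $\lim(\Xi^j)^{-1}$ vanishes on $V_{p-1}(x)$ and on $F_p^{\om^j}(x)$. So it is a non-zero multiple of the functional $\theta_p^{\om^j}(x)(\xi_1,\dots,\xi_{p-1},\cdot)$. Therefore $(1,v_j)$ is proportional to the vector
$$
\big(c_k\,\theta_p^{\om^j}(x)(\xi_1,\dots,\xi_{p-1},\xi_k)\big)_{p\le k\le q},
$$
where the numbers $c_k\ne0$ come from ${\sf D}^0$ and do not depend on $j$. Since the system is twisted, these vectors span $\R^{q-p+1}$. This proves the claim.

\smallskip

\noindent{\it Step 3: all the limits are products.} Fix $K\ge1$, and for the moment fix $\om$, $\zeta$ and $\tau$. Let ${\cal X}^\pm$ and ${\cal Y}_n^\pm$ be the dyadic partitions of levels $b_i\pm K$ in the $X$ and $Y$ coordinates of $Z^\om$. The partitions ${\cal X}^\pm$ do not depend on $n$. Consider the conditional mutual information, with respect to $\nu_N$,
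$$
m_n=H({\cal X}^+\mid{\cal X}^-\vee{\cal Y}_n^-)-H({\cal X}^+\mid{\cal X}^-\vee{\cal Y}_n^+).
$$
By (P1), ${\cal Y}^-_{n-K'}$ refines ${\cal Y}_n^+$ when $K'=2K+C$. So the sum of the $m_n$ along a progression with step $K'$ is at most $H({\cal X}^+\mid{\cal X}^-)\le2dK$. Hence the mean of $m_n$ over our range of $n$ is $O(K^2/N)$.

By Pinsker's inequality, ${\cal X}^+$ and ${\cal Y}^+_n$ are independent on the cell of ${\cal X}^-\vee{\cal Y}^-_n$ which contains $y$, up to a relative error in total variation that tends to zero in probability. Since $\zeta$ is uniform, the image of this cell under $W^0$ contains $[-2^{K/2},2^{K/2}]^d$ with probability $1-O(2^{-K/2})$. Its $\rho_N^0$-measure is bounded in probability. Let $N\to\infty$ and then $K\to\infty$. We obtain, almost surely,
$$
\rho(\phi\otimes\psi)\,\rho(\phi'\otimes\psi')=\rho(\phi\otimes\psi')\,\rho(\phi'\otimes\psi)
$$
for all continuous compactly supported functions $\phi,\phi'$ of $X$ and $\psi,\psi'$ of $Y$. That is, $\rho=\rho_X\times\rho_Y$.

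Given $n$, the law of $\om^ju$ is at most $C\,\Prob$, and $\bb$ depends on this past only through $u$. So the same argument shows that each $(S_j)_*\rho$ is a product.

\smallskip

\noindent{\it Step 4: translation invariance.} Let $G$ be the set of $r\in\R$ such that the translate of $\rho_X$ by $re_p$ is a multiple of $\rho_X$. It is a closed subgroup of $\R$. The image of $\rho_X\times\rho_Y$ under $(X,Y)\mapsto(X+\langle v_j,Y\rangle e_p,Y)$ is a product. So the translates of $\rho_X$ by $\langle v_j,Y\rangle e_p$ are proportional to each other for $\rho_Y$-almost all $Y$, and by continuity for all $Y$ in the support of $\rho_Y$. This support contains $0$, so $\langle v_j,Y\rangle\in G$ for all such $Y$ and all $j$.

Recall that the $v_j$ span. If $0$ is not isolated in the support of $\rho_Y$, then $G$ has arbitrarily small non-zero elements, so $G=\R$. In that case $\rho_X$ is the product of a measure $e^{aX_p}dX_p$ and a measure in the remaining coordinates. Otherwise $\rho_Y$ has an atom at $0$.

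For an integer $L\ge1$ put
$$
\Delta_X=I(\bb+Le_p)-I(\bb),\qquad \Delta_Y=I(\bb+L\one_Y)-I(\bb),
$$
where $\one_Y=e_{p+1}+\dots+e_q$. These are minus the logarithms of the $\rho_N^0$-measures of the parts of $[-1,1]^d$ where $|X_p|\le2^{-L}$ and where $\|Y\|_\infty\le2^{-L}$, respectively. In the first case above $\Delta_X\ge L-C(\rho)$ in the limit, and in the second $\Delta_Y\le C(\rho)$. Thus, for every $c>0$,
\begin{equation}\label{micro}
\lim_{L\to\infty}\limsup_{N\to\infty}\ {\rm Prob}\big(\Delta_X\le(1-c)L,\ \Delta_Y\ge cL\big)=0.
\end{equation}

\smallskip

\noindent{\it Step 5: summing over the scales.} Suppose that (a) and (b) both fail with positive probability. Let $\bt^\tau$ be the vector $\lfloor N\bt\rfloor$ with its $p$-th entry replaced by $\tau$. We use the monotonicity of $I$, the continuity of $f$ and the law of large numbers. They give $c>0$ and, for large $N$, an event ${\cal E}$ of probability at least $c$, depending only on $(\om,y)$, on which
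\begin{gather}
I(\bt^{\lfloor t_pN\rfloor})-I(\bt^{\lceil\tau_0N\rceil})\le(1-c)(t_p-\tau_0)N,\label{def}\\
I(\bb_N(\tau,n'))-I(\bb_N(\tau,n''))\ge cN.\label{gain}
\end{gather}
The second inequality holds for all $\tau$, and all $n',n''$ in our range which lie within $cN$ of $n_1N$ and $n_2N$, respectively.

Call $\tau$ {\it deficient} if $I(\bt^{\tau+L})-I(\bt^\tau)\le(1-c/2)L$. These increments are non-negative, and they telescope along progressions with step $L$. So by (\ref{def}), on ${\cal E}$ a proportion at least $c/3$ of the values of $\tau$ are deficient, once $N$ is large.

Let $L$ be large. By (P1) we have $\bb_N(\tau,n-K)\le\bb_N(\tau,n)+L\one_Y$ for $K=\lfloor L/C\rfloor$. We telescope along progressions with step $K$ and use (\ref{gain}). On ${\cal E}$, for every $\tau$, the mean of $\Delta_Y$ over $n$ is then at least $c'L$. On the other hand, the mean of $(\Delta_Y-dL)_+$ is bounded, by Lemma \ref{info}(i). Hence there is $c''>0$, independent of $L$, such that for large $N$
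$$
{\rm Prob}(\tau\ \hbox{is deficient},\ \Delta_Y\ge c''L)\ge c''.
$$

By admissibility, $\bb\ge\bt^\tau$ with probability tending to one, and these two vectors have the same $p$-th entry. By Lemma \ref{info}(ii), the probability that $\tau$ is deficient and $\Delta_X>(1-c/4)L$ is at most $C2^{-cL/12}+o(1)$. This contradicts (\ref{micro}).
\end{proof}

\subsection{Proof of Theorem \ref{boxes}}

Fix a realization of $f$ which satisfies (\ref{lip}), the bound $f(t\one)\ge st-A$, and Proposition \ref{alternative} for all rational data. We prove (\ref{goal}).

Let $k=\lceil s\rceil$, $0<\ep<s_k$ and $R>0$. Put
\begin{gather*}
\Phi(\bt)=f(\bt)-\sum_is_it_i+\ep t_k,\\
\K_n=\{\bt:\ t_d\ge\ep,\ \ 0\le t_i-t_{i+1}\le n(\chi_{i+1}-\chi_i)\ \hbox{for } i<d\}.
\end{gather*}
We say that the gap $i$ is {\it tight} if its upper bound is attained, and {\it slack} otherwise. On $\K_R$ we have $\Phi(\bt)\ge\ep t_d-C$. So $\Phi(\bt)+\ep n$ attains its minimum over $0\le n\le R$ and $\bt\in\K_n$, at some pair $(n^*,\bt)$.

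We claim that $n^*=0$. Since $\Phi(t\one)\ge-A$, this gives $\Phi\ge-A-\ep R$ on $\K_R$. Then (\ref{goal}) follows by letting $\ep\to0$ and $R\to\infty$.

Suppose that $n^*>0$. Note that no minimizer in $\K_{n^*}$ has all its gaps slack, since otherwise we could decrease $n^*$.

We have $s_i=1$ for $i<k$ and $s_i=0$ for $i>k$. By (\ref{lip}), $\Phi$ is non increasing in $t_i$ for $i<k$, and non decreasing in $t_i$ for $i>k$. We may therefore assume that
$$
t_i=\max\{\ep,\ t_k-n^*(\chi_i-\chi_k)\}\qquad\hbox{for all } i.
$$
Then, for some $q>1$, the tight gaps are exactly $1,\dots,q-1$.

Suppose more generally that the tight gaps of a minimizer are $p,\dots,q-1$, and that $f(\bt)-f(\bt-\delta e_p)=\delta$ for some $\delta>0$. By (\ref{lip}) the same holds for every smaller $\delta$. For small $\delta$ the point $\bt-\delta e_p$ is then another minimizer, and its tight gaps are $p+1,\dots,q-1$. This process cannot remove all the tight gaps. So we reach a minimizer $\bt$ whose tight gaps are $p,\dots,q-1$, with $p<q$, and such that
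\begin{equation}\label{below}
f(\bt)-f(\bt-\delta e_p)<\delta\qquad\hbox{for all small } \delta>0.
\end{equation}

We have $\bt=\bb(t_p,n^*)$. Fix $n_1<n^*$ close enough to $n^*$ that, for $n_1\le n\le n^*$, the vector $\bb(t_p,n)$ lies in $\K_n$ and its gaps outside $[p,q)$ are slack. Since $\bb(t_p,n_1)\ge\bt$, minimality gives
$$
f(\bb(t_p,n_1))\ge f(\bt)+\ep(n^*-n_1).
$$
Take $n_2<n^*$ very close to $n^*$, and then $\tau_0<t_p$ very close to $t_p$. By continuity,
\begin{equation}\label{above}
f(\bb(\tau_0,n_1))>f(\bb(t_p,n_2)).
\end{equation}
The rectangle $[\tau_0,t_p]\times[n_1,n_2]$ is admissible, except that some coordinates outside $[p,q]$ may be equal. A small perturbation makes all the data rational and admissible. It preserves (\ref{above}), and also (\ref{below}) for $\delta=t_p-\tau_0$. This contradicts Proposition \ref{alternative}. \qed

\section{Dimension estimates}\label{dimension}

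\subsection{Lower bounds for the dimension}

Theorem \ref{boxes} shows that taking pre-images improves the Frostman constant at the largest possible rate.

\begin{proposition}\label{growth}
Consider a twisted aligned system and a positive probability vector with $\Theta=h_\pi-\chi_\pi(s)\ge0$. Let $\{\nu_N\}$ be $(s,A)$-Frostman, and let $n_N/N\to\beta>0$. Then the measures
$$
\nu'_N=\sum_{|u|=n_N}\pi_u\,(g_u)_*\nu_N
$$
are $(s,(A-\beta\Theta)_+)$-Frostman.
\end{proposition}

\begin{proof}
The sets $g_u(U)$ with $|u|=n$ are at mutual distance at least $2^{-C_1n}$, where $C_1$ depends only on the system. Let $t>C_1\beta$ and $\ep>0$. Choose $(\om,y)$ with law $\Prob\times\nu_N$, and put $u=\om|_{n_N}$. Then $g_u(y)$ has law $\nu'_N$, and for large $N$ the ball $B(g_u(y),2^{-tN})$ meets only its own piece $g_u(U)$.

With probability tending to one we have $\pi_u\le2^{-(\beta h_\pi-\ep)N}$ and $\kappa_i(u)\le(\beta\chi_i+\ep/2)N$ for all $i$. In that case, by (\ref{pull}), the pre-image of the ball under $g_u$ lies in the box of size $N\bt$ about $y$, where $t_i=(t-\beta\chi_i-\ep)_+$. We apply Theorem \ref{boxes}, and note that $\sum s_it_i\ge st-\beta\chi_\pi(s)-d\ep$. With probability tending to one,
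$$
\nu'_N\big(B(g_u(y),2^{-tN})\big)\le2^{-(st-A+\beta\Theta-C\ep)N}.
$$
For $t\le C_1\beta$ we use the trivial bound $1$. Thus $\{\nu'_N\}$ is $(s,A')$-Frostman with $A'=\max\{A-\beta\Theta,\ dC_1\beta\}$.

Now divide $n_N$ into $J$ almost equal parts and apply this $J$ times. We obtain the constant $\max\{A-\beta\Theta,\ dC_1\beta/J\}$. Since $J$ is arbitrary, the result follows.
\end{proof}

We shall use the following consequence of \cite[Lemma 2.1]{Pe}; see also \cite{HPWZ}.

\medskip

\noindent{\bf Theorem C (T. Persson).} {\it Let $G_N\subset\T^d$ be open sets, and let $\mu_N$ be probability measures with $\mu_N(G_N)=1$. Suppose that $\mu_N$ converges weakly to a measure whose density is bounded away from $0$ and $\infty$, and that $\mu_N(B(x,r))\le Cr^s$ for all $N,x,r$. Then $\dim\limsup G_N\ge s$.}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $\Psi(s)>0$. Then $s<d$, and there is $A$ with $0\le A<P(s)$ such that $\HH(E_N)\ge2^{-AN}$ for infinitely many $N$. We restrict $N$ to these values. Fix $0<s'<s''<s$, and $\delta\in(0,1)$ with $A<(1-\delta)P(s)$.

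Take the system of Proposition \ref{sub}, and put $\pi=\pi^s$ and $\pi'=\pi^d$. All its exponents are at least $c_0m$. By (\ref{weights}), we can fix $m$ so large that
\begin{gather}
(1-\delta)(h_\pi-\chi_\pi(s))\ge mA,\qquad h_{\pi'}\ge\chi_{\pi'}(s),\label{choice}\\
\pi'_u\le2^{(d-s)c_0m|u|}\min_U|\det Dg_u|.\label{volume}
\end{gather}
From now on the constants may depend on $m$.

By Frostman's lemma \cite[Theorem 8.8]{Mat}, $E_N$ carries a probability measure which gives mass at most $C2^{AN}r^s$ to each ball of radius $r$. Cover $M$ by finitely many small balls, each of which is sent into $B(0,\eta)$ by an inverse branch of a fixed iterate $T^j$. Restrict the measure to a ball of largest mass, normalize it, and apply the branch. We get a probability measure $\nu_N$ on $B(0,\eta)\cap T^{-j}(E_N)$ with
\begin{equation}\label{start}
\nu_N(B(y,r))\le C2^{AN}r^s\qquad\hbox{for all } y,r.
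\end{equation}

Put $n_1=\lfloor\delta N/m\rfloor$, $n_2=\lfloor((1-\delta)N-\sqrt N)/m\rfloor$ and $k=N-j-m(n_1+n_2)$. Thus $k\sim\sqrt N$. Define
$$
\xi_N=\sum_{|u|=n_1}\ \sum_{|u'|=n_2}\pi'_u\,\pi_{u'}\,(g_{uu'})_*\nu_N.
$$
By (\ref{choice}) and two applications of Proposition \ref{growth}, $\{\xi_N\}$ is $(s,0)$-Frostman.

By (\ref{start}) we also have $\xi_N(B(y,r))\le2^{CN}r^s$ for all $r$. This is at most $r^{s''}$ if $r\le2^{-RN}$ and $R$ is large. Apply the Frostman property at the finitely many points of a fine grid of values $t\in[0,R]$, and discard the exceptional sets. The normalized restriction $\xi'_N$ of $\xi_N$ to the remaining set satisfies, for large $N$,
\begin{equation}\label{fine}
\xi'_N\le2\xi_N,\qquad \xi'_N(B(y,r))\le Cr^{s''}\quad\hbox{for all $y$ and all } r\le2^{-c_0\delta N/2}.
\end{equation}

Let $v$ run through the inverse branches of $T^k$ on $U$, and put
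$$
\mu_N=\sum_vc_v\,v_*\xi'_N,
$$
where $(c_v)$ is the probability vector proportional to $|\det Dv(0)|$. This measure is carried by the open set $T^{-N}(E_N)$. We use two classical properties of expanding maps \cite{Ma}. By bounded distortion of the Jacobian, $c_v\asymp{\rm vol}(v(U))$. By the convergence of the transfer operator, $\sum c_v\delta_{v(0)}$ tends weakly to the normalized volume. Since the sets $v(U)$ shrink, so does $\mu_N$.

We now estimate $\mu_N$ on a ball $B$ of radius $r\le1$. Suppose first that $r\ge2^{-c_0mn_1}$, and let $n\le n_1$ be the least integer with $2^{-c_0mn}\le r$. The sets $v(g_u(U))$ with $|u|=n$ are disjoint and have diameter at most $Cr$. By (\ref{volume}), each has measure
$$
\mu_N(v(g_u(U)))\le2c_v\pi'_u\le Cr^{s-d}\,{\rm vol}(v(g_u(U))).
$$
Summing over the sets that meet $B$ gives $\mu_N(B)\le Cr^s$.

Suppose next that $r<2^{-c_0mn_1}$. Each set $v^{-1}(B)$ has diameter at most $C^kr$, and $k=o(N)$. So (\ref{fine}) gives $\mu_N(B)\le C(C^kr)^{s''}\le Cr^{s'}$.

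Finally, take a coordinate cube inside $O$ and identify it with $\T^d$. Theorem C, applied to the normalized restrictions of the $\mu_N$, gives $\dim(\W(\{E_n\})\cap O)\ge s'$. Let $s'\to s$.
\end{proof}

\subsection{Upper bounds for the dimension}

The upper bound is the usual covering argument (see \cite{Zh}), and it holds for every expanding map.

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Fix $s\in(0,d]$ and a large $m$. If $r$ is small in terms of $m$, each component of $T^{-m}B(x,r)$ lies in an ellipsoid with semi-axes $2r\alpha_i$, where the $\alpha_i$ are the singular values of the inverse branch at $x$. Cover it by balls of radius $r\alpha_{\lceil s\rceil}$. Then $T^{-m}B(x,r)$ is covered by balls of radii $r_i\le r$ with $\sum r_i^s\le C\Sigma_m(s)r^s$, where $C$ does not depend on $m$. Iterating, we obtain for every $\ep>0$ and every set $E$
$$
\HH(T^{-n}E)\le C(\ep)\,2^{n(P(s)+\ep)}\,\HH(E).
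$$
If $\Psi(s)<0$, it follows that $\sum_n\HH(T^{-n}E_n)<\infty$, and so $\dim\W(\{E_n\})\le s$.

The function $P$ is strictly decreasing, and $\HH(E)$ is non increasing in $s$ up to a constant factor. Hence $\Psi(s)<0$ for every $s$ above the supremum in the statement.
\end{proof}

\section{Applications}\label{apps}

\subsection{Balls and tubes}

We have $\HH(B(x,r))\asymp r^s$. So for balls $\Psi(s)=P(s)-s\ell$, which proves Corollary \ref{balls}. Similarly, the $r$-neighbourhood of a compact submanifold of dimension $k$ has content comparable to $r^{(s-k)_+}$. This gives the following.

\begin{corollary}
Let $T$ be twisted, let $S\subset M$ be a compact submanifold of dimension $k<d$, and let $r_n$ and $\ell$ be as in Corollary \ref{balls}. The set of points $x$ with ${\rm dist}(T^n(x),S)<r_n$ infinitely often has dimension equal to the root of $P(s)=(s-k)\ell$.
\end{corollary}

\subsection{A perturbed matrix}

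\begin{proof}[Proof of Theorem \ref{example}]
The matrix $DT_\ep^n$ is triangular, with diagonal entries $2^n,5^n$ and remaining entry $O(5^n)$. So $T_\ep$ is expanding and dominated, and $P(s)=(2-s)\log5$ for $1\le s\le2$. The origin is a pinching fixed point.

Along a backward orbit with second coordinates $y_{-1},y_{-2},\dots$, the strong unstable direction is spanned by $(u,1)$, where
$$
u=\frac{2\pi\ep}5\sum_{n\ge1}\Big(\frac25\Big)^{n-1}\cos2\pi y_{-n}.
$$
Lift $T_\ep$ to $\R^2$. The backward orbit of $(0,1)$ projects to a homoclinic orbit with $y_{-n}=5^{-n}$. For $\ep\ne0$, its direction differs from that of the constant orbit, for which every cosine equals $1$. It is not horizontal either. So it is neither of the two eigendirections at the origin. This means that $\beta_{\{1\}}\beta_{\{2\}}\ne0$, and $\beta_{\{1,2\}}\ne0$ always holds.

Hence $T_\ep$ is twisted, and Corollary \ref{balls} gives the first value. The second comes from Theorem B. It is the smaller one precisely when $0<\ell<\log(5/4)$.
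\end{proof}

\subsection{Density of twisted maps}

\begin{proposition}
The twisted maps form a $C^2$ open set. For $r\ge2$ they are $C^r$ dense among the dominated maps, and also among the bunched maps which have a periodic point with real eigenvalues of distinct moduli.
\end{proposition}

\begin{proof}
Domination, bunching and pinching are open conditions. The limits defining $\beta_J$ and $B$ are uniform in a $C^2$ neighbourhood of $T$. This gives openness.

Every periodic point of a dominated map has real eigenvalues of distinct moduli. So in both cases a small change of the derivative produces a pinching point $o$. Take a homoclinic backward orbit of $o$, and let $z$ be its first point outside the periodic orbit. This point is visited once and is isolated in the orbit. A perturbation supported near $z$, which keeps $T(z)$ and changes $D_zT$, multiplies $D(g^n\circ\gamma)(o)$ on the right by an arbitrary matrix close to $\Id$. Each of the numbers required to be non-zero is a non-trivial polynomial in this matrix. So a generic choice makes $T$ twisted.
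\end{proof}

For the density of such periodic points among bunched maps, see \cite{BV} and the proof of Theorem C in \cite{Pa}.

\end{document}
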